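\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\var}{\textup{-var}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Exact tails for Gaussian rough paths]{Exact tail estimates for Gaussian rough paths without complementary Young regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

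\begin{abstract}
Moment bounds for Gaussian rough differential equations rest on the tail of the counting function $N$ of Cass--Litterer--Lyons, and the known estimates for it assume complementary Young regularity. We determine this tail for every Gaussian rough path with independent components and covariance of finite $\rho$-variation, $\rho<2$. The level which $N$ exceeds with probability $e^{-\lambda^2/2}$ is asymptotically equal to the maximum of $N$ over the Cameron--Martin ball of radius $\lambda$. In particular $N$ always has a Weibull tail with shape $2/\rho$, which is optimal, and the Jacobian of the flow has all moments. We prove an analogous two-sided estimate for rough integrals, and show that the logarithmic tail constant of $N$ exists for fractional Brownian motion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The pathwise bound for a linear rough differential equation (RDE) driven by $\bx$ has the form $\exp(C\|\bx\|_{p\var}^p)$. For a Gaussian rough path $\bX$ and $p>2$ this bound is not integrable. Cass, Litterer and Lyons \cite{CLL} found the remedy: the exponent can be replaced by a multiple of $N_\alpha(\bx)+1$, where $N_\alpha(\bx)$ counts the consecutive intervals on which $\|\bx\|^p_{p\var}$ reaches the value $\alpha$. Their tail estimate, in the form given to it by Friz and Riedel \cite[Corollary 2]{FR}, reads as follows. Let the covariance of $X$ have finite $\rho$-variation, $\rho<2$, and let $p>2\rho$. Suppose in addition that the Cameron--Martin space $\cH$ has \emph{complementary Young regularity},
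\begin{equation}\label{cyr}
\cH\hookrightarrow C^{q\var}\quad\text{with}\quad 1/p+1/q>1 .
\end{equation}
Then $N_\alpha(\bX)$ has a Weibull tail with shape $2/q$.

Two questions remain. The first is whether \eqref{cyr} is needed. It can always be arranged if $\rho<3/2$. For larger $\rho$ it is known for fractional Brownian motion (fBM) \cite{FV06} and, by the work of Friz, Gess, Gulisashvili and Riedel \cite{FGGR}, for covariances of finite mixed $(1,\rho)$-variation. Gassiat and Klose \cite{GK} construct the lift from a controlled version of it. However, it does not follow from $\rho<2$ (Remark \ref{rem_sharp}). The second question is what the tail really is. For fBM with Hurst parameter $H\in(1/4,1/2)$, the shape $1+2H$ cannot be improved: see Boedihardjo and Geng \cite{BG}, and Boedihardjo, Geng and Wang \cite{BGW}, who prove lower bounds with exactly this shape for a class of RDEs. These bounds are specific to fBM, and the constants in the exponents are not matched.

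We answer both questions, assuming only $\rho<2$. Let $S(h)$ be the Young lift of $h\in\cH$ and set
\begin{equation}\label{Lambda}
\Lambda_\alpha(\lambda)=\max\{N_\alpha(S(h)):|h|_\cH\le\lambda\}.
\end{equation}
Compared with the papers above, the new results are these.

\begin{itemize}
\item[(i)] The tail of $N_\alpha(\bX)$ is given by $\Lambda_\alpha$ (Theorem \ref{thm_main}). For some $\kappa>0$ and all large $\lambda$,
\begin{align}
P\big(N_\alpha(\bX)>\Lambda_\alpha(\lambda)+\lambda^{1-\kappa}\big)&\le\exp\big(-\tfrac12\lambda^2+\lambda^{2-\kappa}\big),\label{upper}\\
P\big(N_\alpha(\bX)\ge\Lambda_\alpha(\lambda)-\lambda^{1-\kappa}\big)&\ge\exp\big(-\tfrac12\lambda^2-\lambda^{2-\kappa}\big).\label{lower}
\end{align}
Unless $X\equiv0$, the function $\Lambda_\alpha$ grows at least linearly, so all error terms are of lower order.
\item[(ii)] The condition $1/p+1/q>1$ is removed. For $q<2$, a Weibull tail with shape $2/q$ holds \emph{if and only if} $\cH$ embeds in weak $q$-variation (Corollary \ref{cor_weibull}). Thus the shape $2/\rho>1$ is always available, and it is the best possible in terms of $\rho$.
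\item[(iii)] If $\cH$ embeds in $C^{1\var}$, we compute the constant in the Gaussian tail (Corollary \ref{cor_bv}). For fBM with $H\in(1/4,1/2)$, we show that $r^{-(1+2H)}\log P(N_\alpha(\bX)>r)$ has a finite negative limit (Theorem \ref{thm_fbm}).
\end{itemize}

As a first application, linear RDEs and the Jacobian of the flow have moments of all orders in the whole range $\rho<2$. As a second, \eqref{upper} and \eqref{lower} have exact counterparts for rough integrals $\int\varphi(X)\,d\bX$ (Theorem \ref{thm_int}). For such integrals this proves the principle, put forward as a heuristic in \cite[Section 1.3]{BGW}, that the tail is governed by a Cameron--Martin control problem.

The proof is a coupling. We reveal $o(\lambda^2)$ linear functionals of $X$ in two rounds. The first round gives a Cameron--Martin path $g$. The second reveals the part of the signature of $X$ that is linear in $X-g$, on each interval of a partition adapted to $g$. The result is a random element $G$ of $\cH$ whose norm has a $\chi$-type tail, and whose signature agrees with that of $X$ on these intervals up to terms of second order. These terms add up to $o(\lambda)$ precisely because $\rho<2$.

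We use Borell's inequality as in \cite{CLL}. The Young estimate for the mixed integrals of sample paths and Cameron--Martin paths is replaced by Lust-Piquard's noncommutative Khintchine inequality \cite{LP}. Besov-type norms on $\cH$ were used in \cite{FV06,GK}. The idea that a functional of low complexity deviates through a shift of the mean comes from nonlinear large deviations \cite{CD,El}, and conditioning on adaptively chosen linear functionals is familiar from \cite{Bo}. No results from these last three papers are needed.

\section{Basic definitions}

Our reference for rough paths is \cite{FV10}. Throughout, $p>2$ and $\theta=1/[p]$. Let $\bx\colon[0,T]\to G^{[p]}(\R^d)$ be a $p$-rough path and $J=[s,t]$. We write $\bx_J$ for the increment, $\bx_J^{(j)}$ for its $j$-th level and $\|\bx_J\|$ for its Carnot--Carath\'eodory norm. This norm is comparable to $\max_j|\bx^{(j)}_J|^{1/j}$ and is at least $|\bx_J^{(1)}|$. We abbreviate
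\[
\|\bx\|_J=\|\bx\|_{p\var;J},\qquad \omega_\bx(J)=\|\bx\|_J^p .
\]
Then $\omega_\bx$ is a control, that is, continuous, superadditive and zero on the diagonal.

\begin{definition}[\cite{CLL,FR}]
For $\alpha>0$ let $\tau_0=0$, $\tau_{i+1}=\inf\{t>\tau_i:\omega_\bx(\tau_i,t)\ge\alpha\}\wedge T$, and
\[
N_\alpha(\bx)=\sup\{n\ge0:\tau_n<T\}.
\]
We call $[\tau_{i-1},\tau_i]$, $1\le i\le N_\alpha(\bx)$, the \emph{greedy intervals} of $\bx$.
\end{definition}

On each greedy interval $\omega_\bx=\alpha$. Conversely, if $\omega_\bx\ge\alpha$ on $n$ non-overlapping intervals, then $N_\alpha(\bx)\ge n-1$, because by induction $\tau_i$ is at most the right endpoint of the $i$-th interval. We use these two facts without further mention.

Let $q<2$. An iterated Young integral over $J$ of continuous paths $h^1,\dots,h^j$ is bounded by $C\prod_i|h^i|_{q\var;J}$. In particular the step-$[p]$ lift $S(h)$ satisfies
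\begin{equation}\label{young}
\|S(h)\|_J\le C|h|_{q\var;J}.
\end{equation}
For $q=1$ one can take $C=1$. In the other direction, for every partition $(t_i)$ the intermediate value theorem gives
\begin{equation}\label{linear}
N_\alpha(S(h))+1\ge\sum_i\big\lfloor\alpha^{-1/p}|h_{t_i,t_{i+1}}|\big\rfloor .
\end{equation}

We say that a function $f(s,t)\ge0$ has \emph{order} $r>0$ if $f^{1/r}$ is a control. It then has every smaller order, and by H\"older's inequality orders add under multiplication. We use the sewing lemma in the following form. Let $Z$ be a sum of iterated integrals, of length at least two, of paths of finite $q$-variation with $q<2$. If $f$ has order $r>1$, then on any interval
\begin{equation}\label{sewing}
|Z_{s,t}-Z_{s,u}-Z_{u,t}|\le f(s,t)\ \text{ for all }s\le u\le t\quad\Longrightarrow\quad |Z_{s,t}|\le C_rf(s,t).
\end{equation}
Indeed, Young's point removal argument bounds $|Z_{s,t}-\sum_iZ_{t_i,t_{i+1}}|$ by $C_rf(s,t)$ for every partition, and the sum tends to zero with the mesh.

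\begin{lemma}\label{lem_compare}
Let $\by,\bz$ be $p$-rough paths and let $\cE\le\Omega$ be controls. Suppose that for all $J'\subset J$ and $1\le j\le[p]$,
\[
\|\by_{J'}\|^p\le C_0\Omega(J'),\qquad|\by^{(j)}_{J'}-\bz^{(j)}_{J'}|\le C_0\,\cE(J')^{1/p}\Omega(J')^{(j-1)/p}.
\]
Then $\big|\|\by\|_J-\|\bz\|_J\big|\le C\,\cE(J)^{\theta/p}\Omega(J)^{(1-\theta)/p}$ with $C=C(p,d,C_0)$.
\end{lemma}

\begin{proof}
Level $j$ of $\by_{J'}^{-1}\otimes\bz_{J'}=1+\by_{J'}^{-1}\otimes(\bz_{J'}-\by_{J'})$ is at most $C\cE^{1/p}\Omega^{(j-1)/p}$. Hence
\[
\big|\|\by_{J'}\|-\|\bz_{J'}\|\big|^p\le\|\by_{J'}^{-1}\otimes\bz_{J'}\|^p\le C\,\cE(J')^\theta\Omega(J')^{1-\theta}.
\]
The right side is superadditive, so Minkowski's inequality gives the claim.
\end{proof}

The next lemma shows that a small change of $\alpha$ changes $N_\alpha$ only by a factor close to one.

\begin{lemma}\label{lem_alpha}
For each integer $k\ge2$ there is $\delta=\delta(k,p)>0$ such that, for all $\alpha$ and $\bx$,
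\[
N_\alpha(\bx)+1\ge(k-1)\lfloor N_{(1-\delta)\alpha}(\bx)/k\rfloor .
\]
\end{lemma}

\begin{proof}
By dilation we may take $\alpha=1$. Define $\delta_1=\delta$ and $(1-\delta_{i+1})^{1/p}=(1-\delta)^{1/p}-\delta_i^{1/p}$, with $\delta$ so small that $\delta_1,\dots,\delta_k\le1/2$. Let $t_0<\dots<t_k$ satisfy $\omega_\bx(t_{i-1},t_i)=1-\delta$, and put $u_0=t_0$. Suppose that $i<k$ and $\omega_\bx(u_{i-1},t_i)\ge1-\delta_i$. Choose $u_i\in[t_i,t_{i+1}]$ with $\omega_\bx(t_i,u_i)=\delta_i$. Then $\omega_\bx(u_{i-1},u_i)\ge1$ by superadditivity, and $\omega_\bx(u_i,t_{i+1})\ge1-\delta_{i+1}$ because $\omega_\bx^{1/p}$ is subadditive. So $[t_0,t_k]$ contains $k-1$ non-overlapping intervals with $\omega_\bx\ge1$.
\end{proof}

\section{Perturbations with the same linear part}\label{sec_det}

This section is deterministic. We take $T=1$, and all paths are continuous and of finite $\rho$-variation for some $\rho<2$. The constants will not depend on their $\rho$-variation norms. Fix $\sigma$ with $\max(1/4,1/p)<\sigma<1/2$ and put
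\[
\beta=\sigma-\tfrac14,\qquad\nu=\max(2,p/2).
\]
Fix also a partition $\cP$ of $[0,1]$, whose intervals we call \emph{cells}, and two controls $\eta,\eta'$. Set
\[
a(J)=\eta(J)^{1/2}|J|^\beta,\qquad a'(J)=\eta'(J)^{1/2}|J|^\beta,\qquad b(J)=\big(a'(J)^{1/\sigma}+|J|\big)^\sigma .
\]
Then $a$ and $a'$ have order $\frac12+\beta>\sigma$, while $b$ has order $\sigma$ and is comparable to $a'+|J|^\sigma$. Finally, write
\[
B_{[s,t]}(h,k)=\int_s^th_{s,u}\otimes dk_u,\qquad L_J(g,w)=\frac{d}{d\eps}\Big|_{\eps=0}S(g+\eps w)_J .
\]

\begin{definition}
A pair $(g,w)$ is \emph{admissible}, with constant $C_0$, if $w=k+x$ and on every subinterval $J$ of a cell
\begin{gather*}
|g_J|\le C_0a(J),\qquad|k_J|\le C_0a'(J),\qquad\|S_3(x)_J\|\le C_0|J|^\sigma,\\
|B_J(g,x)|\le C_0a(J)|J|^\sigma,\qquad|B_J(k,x)|\le C_0a'(J)|J|^\sigma .
\end{gather*}
Here $S_3$ denotes the step-$3$ lift.
\end{definition}

In this section the constants in $\lesssim$ depend only on $p,\sigma,d,C_0$.

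\begin{lemma}\label{lem_words}
Let $(g,w)$ be admissible, let $J$ be a subinterval of a cell and let $j\le[p]$.
\begin{itemize}
\item[(i)] An iterated integral over $J$ with $i$ entries $w$ and $j-i$ entries $g$ is $\lesssim a(J)^{j-i}b(J)^i$. In particular $\|S(g)\|_J\lesssim a(J)$.
\item[(ii)] If $j>\nu$, then $|L^{(j)}_J(g,w)|\lesssim\|S(g)\|_J^{j-\nu}a(J)^{\nu-1}b(J)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Give the letters $g,k,x$ the weights $a(J)$, $a'(J)$, $|J|^\sigma$. We show by induction on the length that the iterated integral of a word is $\lesssim$ the product of its weights. For single letters and for $xx$, $xxx$, $gx$, $kx$ this is assumed. For $xg$ and $xk$ it follows by integration by parts. For every other word, the product of the weights has order at least
\[
\min\big(1+2\beta,\ \tfrac12+\beta+2\sigma,\ 4\sigma\big)>1,
\]
so Chen's identity, the induction hypothesis and \eqref{sewing} give the bound. Now expand $w=k+x$. The last assertion follows because $a^p$ is a control.

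(ii) Write $\mathbf g=S(g)$ and $L=L(g,w)$. Differentiating Chen's identity gives
\[
L^{(j)}_{s,t}-L^{(j)}_{s,u}-L^{(j)}_{u,t}=\sum_{i=1}^{j-1}\big(L^{(i)}_{s,u}\otimes\mathbf g^{(j-i)}_{u,t}+\mathbf g^{(j-i)}_{s,u}\otimes L^{(i)}_{u,t}\big).
\]
Each term is $\lesssim f:=\|\mathbf g\|^{j-\nu}a^{\nu-1}b$, evaluated on $[s,t]$. For $i\le\nu$ this follows from (i), and for $i>\nu$ from induction on $j$. Since $j\ge3$, the order of $f$ is strictly larger than
\[
\frac{3-\nu}p+\frac{\nu-1}2+\frac14=\begin{cases}\frac1p+\frac34,&p\le4,\\[2pt] 1+\frac{(p-3)(p-4)}{4p},&p>4.\end{cases}
\]
This is at least $1$ in both cases, so \eqref{sewing} applies.
\end{proof}

For a subinterval $J$ of a cell $I$ set
\[
\cE_I(J)=a'(J)^2+|I|^{2\sigma-1}|J|+\big(a(J)^{\nu-1}b(J)\big)^{p/\nu}.
\]
Each term is a control, the last one because $\sigma p>1$. Hence $\cE(J)=\sum_{I\in\cP}\cE_I(J\cap I)$ is a control on $[0,1]$.

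\begin{proposition}\label{prop_det}
Let $(g,w)$ and $(g,w')$ be admissible. Suppose that $a(I)\le1$ and $L_I(g,w)=L_I(g,w')$ for every cell $I$. Put $\by=S(g+w)$ and $\by'=S(g+w')$, and let $J$ be an interval with $\cE(J)\le1$.
\begin{itemize}
\item[(i)] If $J$ lies in a cell, then $\omega_\by(J)+\omega_{\by'}(J)\lesssim a(J)^p+\cE(J)$.
\item[(ii)] If $J$ is a cell, then $|\by_J-\by'_J|\lesssim\cE(J)$.
\item[(iii)] In all cases, $\big|\|\by\|_J-\|\by'\|_J\big|\lesssim\cE(J)^{\theta/p}\big(1+\|\by\|_J+\|\by'\|_J\big)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\mathbf g=S(g)$, and suppose first that $J$ lies in a cell. We omit the argument $J$. Put $\zeta=\max(b,a^{1-1/\nu}b^{1/\nu})$. As $a'\le1$, we have $b\le2$ and $b^p\lesssim a'^2+|J|$, so $\zeta^p\lesssim\cE$.

The difference $\by^{(j)}-\mathbf g^{(j)}$ is a sum of iterated integrals with $i\ge1$ entries $w$. If $i\ge2$ or $j\le\nu$, then $i/j\ge1/\nu$ and hence $a^{j-i}b^i\le\zeta^j$. If $j>\nu$, the terms with $i=1$ add up to $L^{(j)}$, which is $\lesssim\|\mathbf g\|_J^{j-\nu}\zeta^\nu$. So Lemma \ref{lem_words} yields
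\begin{equation}\label{local}
|\by_J^{(j)}-\mathbf g_J^{(j)}|\lesssim\cE^{1/p}(\omega_{\mathbf g}+\cE)^{(j-1)/p}.
\end{equation}
By Lemma \ref{lem_compare} and the weighted arithmetic--geometric mean inequality,
\[
\big|\|\by\|_J-\|\mathbf g\|_J\big|\le\tfrac12\|\mathbf g\|_J+C\cE^{1/p}.
\]
The same holds for $\by'$, and (i) follows. We also get $\omega_{\mathbf g}\lesssim\omega_\by+\cE$. With $\Omega=\omega_\by+\omega_{\by'}+\cE$, estimate \eqref{local} for $\by$ and $\by'$ therefore gives
\begin{equation}\label{close}
|\by_J^{(j)}-\by_J'^{(j)}|\lesssim\cE(J)^{1/p}\Omega(J)^{(j-1)/p}.
\end{equation}

If $J$ is a cell, the terms with $i=0$ and $i=1$ cancel in $\by_J-\by'_J$. The others are $\lesssim b^2\lesssim a'^2+|J|^{2\sigma}\le\cE$. This is (ii).

Now let $J=[s,t]$ be arbitrary. The points of $\cP$ cut it into intervals $J_l=[u_{l-1},u_l]$, all of which are cells except possibly the first and the last. We have
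\[
\by_J-\by'_J=\sum_l\by_{s,u_{l-1}}\otimes(\by_{J_l}-\by'_{J_l})\otimes\by'_{u_l,t}.
\]
Using \eqref{close} on the two end intervals and (ii) on the others, we obtain
\[
|\by_J^{(j)}-\by_J'^{(j)}|\lesssim\sum_{i=1}^j\Omega(J)^{(j-i)/p}\Big(\cE(J)^{1/p}\Omega(J)^{(i-1)/p}+\cE(J)\Big).
\]
Since $\cE(J)\le1$ and $i\le p$, we have $\cE\le\cE^{i/p}\le\cE^{1/p}\Omega^{(i-1)/p}$. Thus \eqref{close} holds on every interval with $\cE\le1$, and Lemma \ref{lem_compare} gives (iii).
\end{proof}

\section{The Cass--Litterer--Lyons estimate made exact}\label{sec_main}

From now on $X=(X^1,\dots,X^d)$ is a continuous centred Gaussian process on $[0,T]$ with $X_0=0$ and independent components. We assume that their covariances satisfy
\[
V_{\rho\var}(R^i;[0,T]^2)\le M\quad\text{for some }\rho\in[1,2),
\]
and we let $p>2\rho$. The natural lift \cite[Theorem 15.33]{FV10}, regarded as a $p$-rough path, is denoted by $\bX$. The unit ball of $\cH$ is $\cK$. Fix $\sigma,\bar\sigma$, depending only on $\rho$ and $p$, with
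\[
\max(1/4,1/p)<\sigma<\bar\sigma<1/(2\rho),
\]
and let $\beta,\nu$ be as in Section \ref{sec_det}. Constants in $\lesssim$ now depend only on $\rho,p,d,M$. By \cite[Proposition 15.7]{FV10},
\begin{equation}\label{embed}
|h|_{\rho\var}\lesssim|h|_\cH .
\end{equation}
Together with \eqref{young}, this shows that $\Lambda_\alpha$ in \eqref{Lambda} is finite.

\subsection{Preparations}

Let $\bar\rho=1/(2\bar\sigma)\in(\rho,2)$. By \cite[Theorem 1]{FV11} there is a 2D control $\varpi$ with $\varpi([0,T]^2)\lesssim1$ such that the rectangular increments satisfy $|R^i(A)|^{\bar\rho}\le\varpi(A)$ for all $i$ and all rectangles $A$. We use $t/T+\varpi([0,t]\times[0,T])$, normalised to have range $[0,1]$, as a new time variable. This changes neither $N_\alpha(\bX)$ nor $\Lambda_\alpha$. So we may assume that $T=1$ and $\varpi(J\times[0,1])\lesssim|J|$. Let $\cD_l$ be the set of dyadic intervals of length $2^{-l}$, and $\cD=\bigcup_{l\ge0}\cD_l$. Since $\bar\rho<2$,
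\begin{equation}\label{rows}
\sum_{F'\in\cD_l}R^i(F\times F')^2\le\varpi(F\times[0,1])^{2/\bar\rho}\lesssim2^{-4l\bar\sigma},\qquad F\in\cD_l .
\end{equation}

Choose any orthonormal basis in the Cameron--Martin space of each component. Together they form a basis $\cB$ of $\cH$. Let $\cH_n$ be spanned by the first $n$ vectors of each, and let $X^n$ be the corresponding Karhunen--Lo\`eve sum, a standard Gaussian vector in $\cH_n$. We quote the following from \cite[Theorem 15.33 and Section 15.5]{FV10}. The $\sigma$-H\"older norm of the step-$3$ lift of $X$ has expectation $\lesssim1$, and $S_3(X^n)$ converges to this lift in probability in the $\sigma$-H\"older metric. By continuity of the Lyons extension, also $d_{p\var}(S(X^n),\bX)\to0$ in probability.

Let $\mathrm u_I$ be the uniform probability measure on $I$. For $h\in\cH$ define the measure
\[
\eta_h=\sum_{I\in\cD}|I|^{-2\beta}|h_I|^2\,\mathrm u_I .
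\]
By part (i) of the next lemma it is finite, so that $J\mapsto\eta_h(J)$ is a control.

\begin{lemma}\label{lem_cov}
\begin{itemize}
\item[(i)] $\eta_h([0,1])=\langle h,Qh\rangle_\cH$ for a non-negative operator $Q$ with Hilbert--Schmidt norm $\|Q\|_{HS}\lesssim1$.
\item[(ii)] $\sum_{v\in\cB}|B_I(h,v)|^2\lesssim\eta_h(I)|I|^{2(\beta+\bar\sigma)}$ for $h\in\cH$ and $I\in\cD$.
\item[(iii)] $\sum_{v,v'\in\cB}\big|\sum_{I\in\cD_j}c_IB_I(v,v')\big|^2\lesssim2^{-4j\bar\sigma}\sum_Ic_I^2$ for all real numbers $c_I$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $Q_l$ be the operator of the quadratic form $\sum_{F\in\cD_l}|h_F|^2$. By \eqref{rows},
\[
\|Q_l\|_{HS}^2=\sum_i\sum_{F,F'\in\cD_l}R^i(F\times F')^2\lesssim2^{l(1-4\bar\sigma)}.
\]
Hence $Q=\sum_l2^{2l\beta}Q_l$ satisfies $\|Q\|_{HS}\lesssim\sum_l2^{-2l(\bar\sigma-\sigma)}\lesssim1$.

For the other two parts, let $F_-$ and $F_+$ be the left and right halves of $F$. Passing to the limit in dyadic Riemann sums gives
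\begin{equation}\label{dyadic}
B_I(h,k)=\sum_{l\ge j}\ \sum_{F\in\cD_l,\,F\subset I}h_{F_-}\otimes k_{F_+},\qquad I\in\cD_j .
\end{equation}
We estimate one entry $(i,i')$ and one scale $l$ at a time, using Parseval's identity $\sum_vv^i_Fv^i_{F'}=R^i(F\times F')$.

(ii) By Cauchy--Schwarz and \eqref{rows}, with $F,F'\subset I$,
\begin{align*}
\sum_v\Big(\sum_Fh^i_{F_-}v^{i'}_{F_+}\Big)^2&\le\Big(\sum_F|h_{F_-}|^2\Big)\Big(\sum_{F,F'}R^{i'}(F_+\times F'_+)^2\Big)^{1/2}\\
&\lesssim\eta_h(I)\,2^{-2l\beta}\,2^{(l-j)/2}\,2^{-2l\bar\sigma}.
\end{align*}
Take square roots and sum over $l\ge j$. The series is geometric because $\beta+\bar\sigma>1/4$.

(iii) Put $c_F=c_I$ for $F\subset I$. Then
\[
\sum_{v,v'}\Big(\sum_{F\in\cD_l}c_Fv^i_{F_-}v'^{\,i'}_{F_+}\Big)^2=\sum_{F,F'}c_Fc_{F'}R^i(F_-\times F'_-)R^{i'}(F_+\times F'_+).
\]
By Cauchy--Schwarz and \eqref{rows}, the symmetric matrix on the right has absolute row sums $\lesssim2^{-4l\bar\sigma}$. So the expression is $\lesssim2^{l-j}2^{-4l\bar\sigma}\sum_Ic_I^2$. Take square roots and sum over $l\ge j$, using $\bar\sigma>1/4$.
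\end{proof}

Let $m\ge1$ be a power of two, and consider on $\cH_n$ the Euclidean norm
\[
|h|_*^2=\langle h,Qh\rangle_\cH+m^{-1/2}|h|_\cH^2 .
\]
The next lemma takes the place of complementary Young regularity. Its point is that the supremum is inside the expectation.

\begin{lemma}\label{lem_mixed}
For $x\in\cH_n$ let
\[
\Gamma(x)=\sup_{h\in\cH_n,\,|h|_*\le1}\ \sum_{I\in\cD,\,|I|\le1/m}|I|^{-2(\beta+\sigma)}|B_I(h,x)|^2 .
\]
Then $E\,\Gamma(X^n)\lesssim1$, uniformly in $m$ and $n$.
\end{lemma}

\begin{proof}
The noncommutative Khintchine inequality (\cite{LP}; see \cite[Theorem 3.2]{vH}) states that, for finitely many symmetric matrices $M_v$, independent standard normal variables $\xi_v$ and integers $k\ge1$,
\begin{equation}\label{nck}
E\operatorname{tr}\Big(\sum_v\xi_vM_v\Big)^{2k}\le(2k-1)^k\operatorname{tr}\Big(\sum_vM_v^2\Big)^k .
\end{equation}
Fix an entry $(i,i')$ and $j$ with $2^j\ge m$. Put $s_j=2^{-2j(\beta+\bar\sigma)}$. For $v\in\cB\cap\cH_n$ define
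\[
A_v\colon(\cH_n,|\cdot|_*)\to\ell^2(\cD_j),\qquad A_vh=\big(B_I^{ii'}(h,v)\big)_{I\in\cD_j}.
\]
Summing Lemma \ref{lem_cov}(ii) over $I$ gives $\|\sum_vA_v^*A_v\|\lesssim s_j$. Since $|h|_\cH^2\le m^{1/2}|h|_*^2$, Lemma \ref{lem_cov}(iii) gives
\[
\Big\|\sum_vA_vA_v^*\Big\|\lesssim m^{1/2}2^{-4j\bar\sigma}\le2^{j/2-4j\bar\sigma}\le s_j .
\]
These two operators have the same trace, and the second acts on a space of dimension $2^j$. For $M_v=\left(\begin{smallmatrix}0&A_v\\A_v^*&0\end{smallmatrix}\right)$ it follows that $\operatorname{tr}(\sum_vM_v^2)^k\le2^{j+1}(Cs_j)^k$. Now \eqref{nck} with $k=j+1$ and Jensen's inequality yield $E\|\sum_v\xi_vA_v\|^2\lesssim(j+1)s_j$. As $X^n=\sum_v\xi_vv$, we conclude that
\[
E\,\Gamma(X^n)\lesssim\sum_j(j+1)2^{-2j(\bar\sigma-\sigma)}\lesssim1.\qedhere
\]
\end{proof}

\subsection{Coupling with a Cameron--Martin path}

\begin{proposition}\label{prop_coupling}
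There are $\kappa_0=\kappa_0(\rho,p)\in(0,1)$ and $\lambda_0=\lambda_0(\rho,p,d,M)$ with the following property. For all $\lambda\ge\lambda_0$ and $h_0\in\cH$ there is an $\cH$-valued random variable $G$ such that
\begin{itemize}
\item[(a)] $P(|G|_\cH>\lambda^{1-\kappa_0}+r)\le e^{-r^2/2}$ for all $r\ge0$;
\item[(b)] $P(|G-h_0|_\cH\le\lambda^{-2p})\ge\exp(-\frac12|h_0|_\cH^2-\lambda^{2-\kappa_0})$;
\item[(c)] outside an event of probability at most $e^{-\lambda^2}$, in every family of non-overlapping intervals all but at most $\lambda^{1-\kappa_0}$ members $J$ satisfy
\[
\big|\|\bX\|_J-\|S(G)\|_J\big|\le\lambda^{-\kappa_0}\big(1+\min(\|\bX\|_J,\|S(G)\|_J)\big).
\]
\end{itemize}
\end{proposition}

\begin{proof}
Put $\gamma=\sigma p/\nu-1/2$ and $\kappa_0=\gamma\theta/(3p)$. Since $p/\nu=\min(p/2,2)$, we have $0<\gamma\le2\beta<1/2$. Throughout, $\lambda$ is large. Let $m$ be the power of two with $\lambda^{2-\gamma}\le m<2\lambda^{2-\gamma}$, so that $m\le\lambda^2$. Choose the basis $\cB$ so that $h_0\in\cH_1$. Then choose $n$ so large that
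\begin{equation}\label{choice_n}
P\big(\|S_3(X^n)\|_{\sigma\text{-H\"ol}}>C_1\big)\le\tfrac18,\qquad P\big(d_{p\var}(S(X^n),\bX)>\lambda^{-1}\big)\le e^{-2\lambda^2},
\end{equation}
where $C_1\lesssim1$. No constant below depends on $n$.

\emph{Step 1: construction of $G$.} Let $V\subset\cH_n$ be spanned by $h_0$ and by the first $m$ eigenvectors of the compression of $Q$ to $\cH_n$, ordered by decreasing eigenvalue. (If $\dim\cH_n\le m$, then $V=\cH_n$.) Let $\Pi$ be the orthogonal projection onto $V$, and let $V^\perp$ be the complement in $\cH_n$. The remaining eigenvalues are at most $m^{-1/2}\|Q\|_{HS}$, and $\operatorname{tr}(\Pi Q\Pi)\le(m+1)^{1/2}\|Q\|_{HS}$. Therefore
\begin{equation}\label{V}
|h|_*^2\lesssim m^{-1/2}|h|_\cH^2\quad(h\in V^\perp),\qquad E|\Pi X^n|_*^2\lesssim m^{1/2}.
\end{equation}
Put $g=\Pi X^n$ and $w=X^n-g$. These are independent standard Gaussian vectors in $V$ and $V^\perp$.

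Let $\cP$ be the partition generated by the points $i/m$ and by the first times at which $t\mapsto\eta_g([0,t])$ reaches $\frac im\eta_g([0,1])$, $0<i<m$. It has at most $2m$ cells, and each cell satisfies
\begin{equation}\label{cells}
|I|\le1/m,\qquad\eta_g(I)\lesssim|g|_\cH^2/m .
\end{equation}
Let $U\subset V^\perp$ be spanned by the vectors that represent the coordinates of the linear maps $L_I(g,\cdot)$ on $V^\perp$, $I\in\cP$. Both $\cP$ and $U$ are measurable functions of $g$. Let $w'$ be the orthogonal projection of $w$ onto $U$, and define
\[
G=g+w'.
\]
By construction, $L_I(g,w)=L_I(g,w')$ for every cell $I$.

\emph{Step 2: proof of \textup{(a)} and \textup{(b)}.} Given $g$, the vector $w'$ is standard Gaussian in $U$. Moreover $\dim V+\dim U\le D$ for a deterministic integer $D\lesssim m$. So $|G|_\cH$ is stochastically dominated by the norm $\chi_D$ of a standard Gaussian vector in $\R^D$. Since $P(\chi_D>\sqrt D+r)\le e^{-r^2/2}$, we get (a). For (b), put $\delta=\lambda^{-2p}/2$. As $h_0\in V$, the Cameron--Martin formula and the symmetry of the ball give
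\[
P\big(|g-h_0|_\cH\le\delta,\ |w'|_\cH\le\delta\big)\ge e^{-|h_0|_\cH^2/2}P(\chi_D\le\delta)^2\ge e^{-|h_0|_\cH^2/2}\Big(\frac{\delta}{3\sqrt D}\Big)^{2D}.
\]
The last factor is at least $\exp(-Cm\log\lambda)$, and (b) follows.

\emph{Step 3: Borell's inequality.} Regard $g\in V$ as fixed for the moment. Let $A(g)$ be the set of $x\in\cH_n$ such that
\begin{gather*}
\|S_3(x)\|_{\sigma\text{-H\"ol}}\le C_2,\qquad\Gamma(x)\le C_2,\qquad|\Pi x|_*^2\le C_2m^{1/2},\\
|B_I(g,x)|\le C_2\,\eta_g(I)^{1/2}|I|^{\beta+\sigma}\quad\text{for all }I\in\cD .
\end{gather*}
For a suitable $C_2\lesssim1$, each of the four conditions fails for $x=X^n$ with probability at most $1/8$. For the first three, use \eqref{choice_n}, Lemma \ref{lem_mixed}, \eqref{V} and Markov's inequality. For the fourth, $B_I(g,X^n)$ is centred Gaussian, so by Lemma \ref{lem_cov}(ii) the probability is $\lesssim\sum_j2^j\exp(-cC_2^22^{2j(\bar\sigma-\sigma)})$.

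Borell's inequality \cite[Theorem 4.3]{Le} implies that the $r$-neighbourhood of a set of standard Gaussian measure at least $1/2$ has measure at least $1-e^{-r^2/2}$. Apply it with $r=2\lambda$ and project onto $V^\perp$. With probability at least $1-e^{-2\lambda^2}$,
\begin{equation}\label{borell}
w=(1-\Pi)(x+h)\quad\text{for some }x\in A(g)\text{ and }h\in\cH_n\text{ with }|h|_\cH\le2\lambda .
\end{equation}
Since $w$ is independent of $\Pi X^n$, this remains true for the random $g=\Pi X^n$.

From now on we work on the event where \eqref{borell} holds, $|G|_\cH\le3\lambda$ and $d_{p\var}(S(X^n),\bX)\le\lambda^{-1}$. Its complement has probability at most $3e^{-2\lambda^2}\le e^{-\lambda^2}$. On this event $|g|_\cH\le3\lambda$ and $|w'|_\cH\le3\lambda$.

\emph{Step 4: admissibility.} Write $w=k+x$ with $k=(1-\Pi)h-\Pi x$. By \eqref{V}, the definition of $A(g)$ and $m\le\lambda^2$, we have $|k|_*^2+|w'|_*^2\lesssim\lambda^2m^{-1/2}$. Put $\eta=\eta_g$ and
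\[
\eta'=\eta_k+\eta_{w'}+\sum_{I\in\cD,\,|I|\le1/m}|I|^{-2(\beta+\sigma)}|B_I(k,x)|^2\,\mathrm u_I .
\]
Since $\Gamma(x)\le C_2$,
\begin{equation}\label{mass}
\eta'([0,1])\lesssim\lambda^2m^{-1/2}.
\end{equation}
The inequalities required for admissibility of $(g,w)$ hold by construction on dyadic intervals of length at most $1/m$, and the one for $S_3(x)$ holds on all intervals. An interval $J$ with dyadic endpoints and $|J|\le1/m$ is a finite union of non-overlapping dyadic intervals $F$, at most two of each length. For these, $\sum_F|F|^r\le C_r|J|^r$ for every $r>0$. Moreover,
\[
k_J=\sum_Fk_F,\qquad B_J(k,x)=\sum_FB_F(k,x)+\sum_{F\text{ before }F'}k_F\otimes x_{F'},
\]
and likewise for $g$. So the inequalities extend to such $J$, and by continuity to all $J$ with $|J|\le1/m$. Hence $(g,w)$ is admissible with a constant $\lesssim1$. So is $(g,w')$, with the decomposition $w'=w'+0$.

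\emph{Step 5: the size of the error.} By \eqref{cells}, every cell satisfies
\begin{equation}\label{a_small}
a(I)^2\lesssim\lambda^2m^{-1-2\beta}\le\lambda^{2-(2-\gamma)(1+\gamma)}\le\lambda^{-\gamma/2}.
\end{equation}
Thus $a(I)\le1$, and Proposition \ref{prop_det} applies to $\by=S(X^n)$ and $\by'=S(G)$. By \eqref{mass},
\[
\sum_{I\in\cP}b(I)^2\lesssim\lambda^2m^{-1/2-2\beta}+m^{1-2\sigma}\lesssim\lambda^2m^{-2\sigma}.
\]
H\"older's inequality and $m\le\lambda^2$ then give $\sum_Ib(I)^{p/\nu}\lesssim\lambda^2m^{-\sigma p/\nu}$. Consequently
\begin{equation}\label{E_small}
\cE([0,1])\lesssim\lambda^2m^{-1/2-\gamma}\le\lambda^{1-3\gamma/2+\gamma^2}\le\lambda^{1-\gamma}.
\end{equation}
In a non-overlapping family, all but $O(\lambda^{1-\gamma/2})$ intervals therefore have $\cE(J)\le\lambda^{-\gamma/2}$. For these, Proposition \ref{prop_det}(iii) and $d_{p\var}(S(X^n),\bX)\le\lambda^{-1}$ give
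\[
\big|\|\bX\|_J-\|S(G)\|_J\big|\lesssim\lambda^{-\gamma\theta/(2p)}\big(1+\|\bX\|_J+\|S(G)\|_J\big).
\]
The sum of the two norms is twice their minimum plus the left side, which can be absorbed. This proves (c).
\end{proof}

\subsection{The main result}

\begin{theorem}\label{thm_main}
Let $X$ be a continuous centred Gaussian process in $\R^d$, started at $0$, with independent components whose covariances have $\rho$-variation at most $M$, where $\rho\in[1,2)$. Let $p>2\rho$ and $\alpha>0$. There are $\kappa=\kappa(\rho,p)>0$ and $\lambda_0=\lambda_0(\rho,p,d,M,\alpha)$ such that, for all $\lambda\ge\lambda_0$,
\begin{align*}
P\big(N_\alpha(\bX)>\Lambda_\alpha(\lambda)+\lambda^{1-\kappa}\big)&\le\exp\big(-\tfrac12\lambda^2+\lambda^{2-\kappa}\big),\\
P\big(N_\alpha(\bX)\ge\Lambda_\alpha(\lambda)-\lambda^{1-\kappa}\big)&\ge\exp\big(-\tfrac12\lambda^2-\lambda^{2-\kappa}\big).
\end{align*}
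If $X\not\equiv0$, the quantile $r_\alpha(\lambda)=\min\{r\ge0:P(N_\alpha(\bX)>r)\le e^{-\lambda^2/2}\}$ satisfies
\[
\lim_{\lambda\to\infty}r_\alpha(\lambda)/\Lambda_\alpha(\lambda)=1 .
\]
\end{theorem}

\begin{proof}
Take $\kappa=\kappa_0/2$ and $\eps=C\lambda^{-\kappa_0}$, where $C$ is sufficiently large depending on $\alpha$ and $p$.

For the upper bound, apply Proposition \ref{prop_coupling} with $h_0=0$. On the event in (c), all but $\lambda^{1-\kappa_0}$ greedy intervals $J$ of $\bX$ satisfy $(1+\eps)\|S(G)\|_J\ge\alpha^{1/p}$. Hence
\[
N_\alpha(\bX)\le N_\alpha\big(S((1+\eps)G)\big)+1+\lambda^{1-\kappa_0}.
\]
The right side is at most $\Lambda_\alpha(\lambda)+\lambda^{1-\kappa}$ unless $|G|_\cH>\lambda/(1+\eps)$. By (a), the latter event has probability at most $\exp(-\frac12\lambda^2+O(\lambda^{2-\kappa_0}))$. Adding $e^{-\lambda^2}$ gives the upper bound.

For the lower bound, choose $h\in\lambda\cK$ with $N_\alpha(S(h))=\Lambda_\alpha(\lambda)$, and apply the proposition with $h_0=(1+\eps)h$. The events in (b) and (c) occur together with probability at least
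\[
\exp\big(-\tfrac12(1+\eps)^2\lambda^2-\lambda^{2-\kappa_0}\big)-e^{-\lambda^2}\ge\exp\big(-\tfrac12\lambda^2-\lambda^{2-\kappa}\big).
\]
Suppose that both occur. By Young's estimate, Lemma \ref{lem_compare} applies to $S(h_0)$ and $S(G)$ with the controls $\cE=|G-h_0|^p_{\rho\var}$ and $\Omega=\cE+|h_0|^p_{\rho\var}$. With \eqref{embed} it gives
\[
\big|\|S(G)\|_J-\|S(h_0)\|_J\big|\lesssim\lambda^{1-2p\theta}\le\lambda^{-1}\quad\text{for all }J.
\]
On the greedy intervals of $S(h)$ we have $\|S(h_0)\|_J=(1+\eps)\alpha^{1/p}$. By (c), all but $\lambda^{1-\kappa_0}$ of them satisfy $\|\bX\|_J\ge\alpha^{1/p}$. So $N_\alpha(\bX)\ge\Lambda_\alpha(\lambda)-\lambda^{1-\kappa_0}-1$, which proves the lower bound.

Finally, let $\lambda_\pm=\lambda\pm2\lambda^{1-\kappa}$. For large $\lambda$ the two bounds give
\[
\Lambda_\alpha(\lambda_-)-\lambda_-^{1-\kappa}\le r_\alpha(\lambda)\le\Lambda_\alpha(\lambda_+)+\lambda_+^{1-\kappa}.
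\]
If $X\not\equiv0$, then $\liminf\Lambda_\alpha(\lambda)/\lambda>0$ by \eqref{linear}. Since $N_\alpha(S(ch))=N_{\alpha/c^p}(S(h))$ for $c>0$, Lemma \ref{lem_alpha} shows that $\Lambda_\alpha(\lambda_+)/\Lambda_\alpha(\lambda_-)\to1$. The last claim follows.
\end{proof}

Let $n_\delta(h)$ be the largest number of non-overlapping intervals $J$ with $|h_J|\ge\delta$. A bound $n_\delta(h)\le(K/\delta)^q$ for all $\delta$ is the weak-type form of $|h|_{q\var}\le K$.

\begin{corollary}\label{cor_weibull}
In the setting of Theorem \ref{thm_main}, the following are equivalent for each $q\in[1,2)$.
\begin{itemize}
\item[(i)] $N_\alpha(\bX)$ has a Weibull tail with shape $2/q$: for some $c>0$,
\[
P(N_\alpha(\bX)>r)\le c^{-1}\exp(-cr^{2/q})\quad\text{for all }r\ge0 .
\]
\item[(ii)] For some $K$, we have $n_\delta(h)\le(K/\delta)^q$ for all $h\in\cK$ and $\delta>0$.
\end{itemize}
Under \textup{(ii)}, $c$ can be chosen to depend only on $\rho,p,d,M,\alpha,q,K$. In particular, \textup{(i)} holds whenever $\cH\hookrightarrow C^{q\var}$, and it always holds with $q=\rho$.
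\end{corollary}

\begin{proof}
By Theorem \ref{thm_main}, (i) is equivalent to $\Lambda_\alpha(\lambda)=O(\lambda^q)$ as $\lambda\to\infty$. If this holds, then (ii) follows for small $\delta$ from $n_\delta(h)\le\Lambda_\alpha(\alpha^{1/p}/\delta)+1$. For the remaining $\delta$, note that by \eqref{embed} $n_\delta$ is bounded on $\cK$ and vanishes there once $\delta$ is large.

Conversely, assume (ii). Let $h\in\lambda\cK$ and $q'=1+q/2\in(q,2)$. Cut $[0,T]$ at the successive times at which $h$ has moved a distance $1$. There are at most $(K\lambda)^q$ cutting points, and $|h_J|\le2$ on every subinterval $J$ of one of the pieces. Any non-overlapping family of such subintervals satisfies
\[
\sum_J|h_J|^{q'}\le\sum_{i\ge0}2^{(1-i)q'}n_{2^{-i}}(h)\le C\lambda^q .
\]
By \eqref{young}, $|h|_{q'\var;J}$ is bounded below on the greedy intervals of $S(h)$. So at most $C\lambda^q$ of them lie within a piece. Each of the others has a cutting point in its interior. Hence $\Lambda_\alpha(\lambda)\le C\lambda^q$ with $C=C(p,d,\alpha,q,K)$. The last sentence follows from $n_\delta(h)\le(|h|_{q\var}/\delta)^q$ and \eqref{embed}.
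\end{proof}

Theorem \ref{thm_main} also shows that, for $q\ge1$ and $\ell\in(0,\infty)$,
\begin{equation}\label{transfer}
\lambda^{-q}\Lambda_\alpha(\lambda)\to\ell\quad\Longrightarrow\quad r^{-2/q}\log P(N_\alpha(\bX)>r)\to-\tfrac12\ell^{-2/q}.
\end{equation}

\begin{corollary}\label{cor_bv}
Suppose that $K=\sup_{h\in\cK}|h|_{1\var}\in(0,\infty)$, as is the case when $\rho=1$ and $X\not\equiv0$. Then
\[
\lim_{r\to\infty}r^{-2}\log P(N_\alpha(\bX)>r)=-\frac{\alpha^{2/p}}{2K^2}.
\]
\end{corollary}

\begin{proof}
By \eqref{young} with $q=1$, we have $\Lambda_\alpha(\lambda)\le\alpha^{-1/p}K\lambda$. By \eqref{linear}, $\liminf\Lambda_\alpha(\lambda)/\lambda\ge\alpha^{-1/p}K$. Now use \eqref{transfer}.
\end{proof}

\begin{remark}\label{rem_sharp}
The shape $2/\rho$ is optimal for every $\rho$. For $\rho=1$ this is Corollary \ref{cor_bv}. For $\rho\in(1,2)$ let
\[
f(t)=\sum_{k\ge1}b^{-k/\rho}\sin(2\pi b^kt),\qquad t\in[0,1],
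\]
where $b$ is a large multiple of $4$. This function is $1/\rho$-H\"older. On each interval $[ib^{-k},(i+\frac14)b^{-k}]$, the $k$-th term has increment $b^{-k/\rho}$, the later terms have increment zero, and the earlier ones contribute at most $\frac12b^{-k/\rho}$. So $n_\delta(f)\ge c\delta^{-\rho}$ for small $\delta$.

Let $X^i=W^i+\xi^if$, where $W$ is an fBM with $H=1/(2\rho)$ and the $\xi^i$ are standard normal, all independent. The covariance has finite $\rho$-variation, and $(f,0,\dots,0)\in\cK$. Therefore $\Lambda_\alpha(\lambda)\asymp\lambda^\rho$ and $\log P(N_\alpha(\bX)>r)\asymp-r^{2/\rho}$. Moreover, $\cH\hookrightarrow C^{q\var}$ forces $q\ge\rho$, and the sample paths have infinite $p$-variation for $p<2\rho$. For $\rho\ge3/2$, this process thus violates \eqref{cyr} for every possible choice of $p$ and $q$.
\end{remark}

\section{Applications in stochastic analysis}

\subsection{Solutions of RDEs and the Jacobian of the flow}

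\begin{proposition}
Let $X$ be as in Theorem \ref{thm_main}. Let $q=\rho$, or let $q$ be any other exponent satisfying condition \textup{(ii)} of Corollary \ref{cor_weibull}.
\begin{itemize}
\item[(i)] If $Y$ solves $dY=V(Y)\,d\bX$, $Y_0=y_0$, with $V\in C_b^\infty$, then $|Y|_{p\var}$ has a Weibull tail with shape $2/q$.
\item[(ii)] Let $\mathcal J$ be the Jacobian of the flow of this equation at $y_0$, or the solution of a linear RDE driven by $\bX$ with deterministic initial value. Then $\log(1+|\mathcal J|_{p\var})$ has a Weibull tail with shape $2/q$. In particular, $|\mathcal J|_{p\var}$ has moments of all orders.
\end{itemize}
\end{proposition}

\begin{proof}
The deterministic results of \cite[Lemma 4 and Sections 4, 5 and 6.2]{FR} give $|Y|_{p\var}\le C(1+N_1(\bX))$ and $|\mathcal J|_{p\var}\le C\exp(CN_1(\bX))$. Apply Corollary \ref{cor_weibull} and note that $2/q>1$.
\end{proof}

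These are upper bounds only, and the true tail depends on the vector fields. For rough integrals the coupling gives bounds from both sides.

\subsection{Rough integrals}

\begin{theorem}\label{thm_int}
Let $X$ be as in Theorem \ref{thm_main}, and let $\varphi$ be a real-valued one-form on $\R^d$ of class $C_b^\infty$. Put
\[
Z=\int_0^T\varphi(X)\,d\bX,\qquad\Psi(\lambda)=\sup_{|h|_\cH\le\lambda}\int_0^T\varphi(h)\,dh .
\]
There is $\kappa=\kappa(\rho)>0$ such that, for $\lambda\ge\lambda_0(\rho,d,M,\varphi)$,
\begin{align*}
P\big(Z>\Psi(\lambda)+\lambda^{1-\kappa}\big)&\le\exp\big(-\tfrac12\lambda^2+\lambda^{2-\kappa}\big),\\
P\big(Z\ge\Psi(\lambda)-\lambda^{1-\kappa}\big)&\ge\exp\big(-\tfrac12\lambda^2-\lambda^{2-\kappa}\big).
\end{align*}
\end{theorem}

\begin{proof}
Constants may now depend on $\varphi$. The integral does not depend on $p$ or on the parametrisation. Fix $\sigma\in(1/4,1/(2\rho))$ and take $p=8/(2\sigma-1/2)$, so that $\gamma p=8$ in the proof of Proposition \ref{prop_coupling}. In that proof, choose $n$ so large that also $|Z-\int\varphi(X^n)\,dX^n|\le1$ outside an event of probability $e^{-2\lambda^2}$. Remove this event from the event of Step 3.

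We compare the integrals along $y=X^n$ and $y'=G$ cell by cell. The two paths agree at the points of $\cP$, because the first level of $L_I(g,w)$ is $w_I$. If $J=[s,t]$ lies in a cell and $\cE(J)\le1$, then $\omega_\by(J)\lesssim1$ by Proposition \ref{prop_det}(i). The Euler estimate for rough integrals \cite[Chapter 10]{FV10} then gives
\[
\Big|\int_J\varphi(y)\,dy-\sum_{j=1}^{[p]}D^{j-1}\varphi(y_s)\,\by^{(j)}_J\Big|\lesssim\omega_\by(J)^{([p]+1)/p}\lesssim a(J)^p+\cE(J),
\]
and likewise for $y'$. On a cell $I$ with $\cE(I)\le1$, Proposition \ref{prop_det}(ii) shows that the two integrals differ by $\lesssim a(I)^p+\cE(I)$. A cell with $\cE(I)>1$ splits into at most $2\cE(I)$ intervals with $\cE\le1$, and on each of these both integrals are $\lesssim1$. Summing and using \eqref{a_small} and \eqref{E_small}, we find that
\[
\Big|Z-\int\varphi(G)\,dG\Big|\lesssim1+m\lambda^{-\gamma p/4}+\lambda^{1-\gamma}\lesssim\lambda^{1-\gamma}
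\]
outside an event of probability $e^{-\lambda^2}$.

The upper bound, with $\kappa=\kappa_0/2$, now follows from (a). For the lower bound, choose $h_0\in\lambda\cK$ with $\int\varphi(h_0)\,dh_0\ge\Psi(\lambda)-1$. On the event in (b), Young's estimate and \eqref{embed} show that the integrals along $G$ and $h_0$ differ by $\lesssim\lambda^{2-2p}\le1$.
\end{proof}

\subsection{Fractional Brownian motion}

For $H\ge1/2$ we have $\rho=1$, and Corollary \ref{cor_bv} applies. In the rough regime we prove that the limit exists, although we do not compute it.

\begin{theorem}\label{thm_fbm}
Let $X$ be a $d$-dimensional fBM on $[0,T]$ with $H\in(1/4,1/2)$, and let $p>1/H$. There is $c=c(H,p,d)\in(0,\infty)$ such that
\[
\lim_{r\to\infty}r^{-(1+2H)}\log P(N_\alpha(\bX)>r)=-c\,\alpha^{2/p}\,T^{-2H}.
\]
\end{theorem}

\begin{proof}
Here $\rho=1/(2H)$. Put $q=1/(H+1/2)\in(1,2)$. By self-similarity we may take $T=1$. In view of \eqref{transfer} and $\Lambda_\alpha(\lambda)=\Lambda_1(\alpha^{-1/p}\lambda)$, it suffices to show that $\lambda^{-q}\Lambda_1(\lambda)$ has a limit in $(0,\infty)$. Let $\ell_-$ and $\ell_+$ be its lower and upper limits. We have $\ell_+<\infty$ by \eqref{young} and the embedding $\cH\hookrightarrow C^{q\var}$ of \cite[Section 1]{FGGR}.

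By the spectral representation of fBM, $\cH$ consists of the restrictions to $[0,1]$ of the functions $f-f(0)$, where $f\colon\R\to\R^d$ has finite homogeneous Sobolev norm
\[
|f|_\circ^2=c_H\int|\xi|^{1+2H}|\hat f(\xi)|^2\,d\xi=c_H'\iint\frac{|f_t-f_s|^2}{|t-s|^{2+2H}}\,ds\,dt,
\]
and $\cH$ carries the quotient norm. Note that $|f(c\,\cdot)|_\circ=c^H|f|_\circ$ for $c>0$.

Suppose that $f\ne0$ is supported in an interval of length $L$, say $[0,L]$, which contains $n$ non-overlapping intervals with $\omega_{S(f)}\ge1$. Then $f_k(t)=\sum_{i=0}^{k-1}\pm f(kLt-iL)$ has $kn$ such intervals in $[0,1]$. Averaging over the signs shows that $|f_k|_\circ^2\le k(kL)^{2H}|f|_\circ^2$ for some choice of them. Hence $\Lambda_1(k^{1/q}L^H|f|_\circ)\ge kn-1$ for all $k$, and so
\begin{equation}\label{paste}
\ell_-\ge n\,(L^H|f|_\circ)^{-q}.
\end{equation}
In particular $\ell_->0$.

It remains to truncate a maximiser. Fix $\eps>0$ and choose $h$ with $|h|_\circ\le\lambda$ and $N_1(S(h))=\Lambda_1(\lambda)$. Write $h=h^1+h^2$, where $h^1$ contains the frequencies $|\xi|\le A$ and $h^2$ the others. By Cauchy--Schwarz and Plancherel's theorem,
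\[
|h^1|_{1\var;[0,1]}\le C_A\lambda,\qquad|h^2|_\circ\le\lambda,\qquad|h^2|_{L^2(\R)}\le CA^{-1/q}\lambda .
\]
Let $\chi\colon\R\to[0,1]$ be Lipschitz, equal to $1$ on $[0,1]$ and supported in $[-\eps,1+\eps]$. Since $H<1/2$, the double integral formula gives $|\chi h^2|_\circ\le|h^2|_\circ+C_\eps|h^2|_{L^2}$. Fix $A=A(\eps)$ so large that this is at most $(1+\eps)\lambda$.

Translation of $p$-rough paths by paths of finite $1$-variation is uniformly continuous on bounded sets \cite[Section 9.4]{FV10}. So there is $\delta=\delta(\eps)>0$ such that $\|S(h)\|_J=1$ and $|h^1|_{1\var;J}\le\delta$ imply $(1+\eps)\|S(h^2)\|_J\ge1$. This covers all but $C_A\lambda/\delta$ greedy intervals of $S(h)$. Applying \eqref{paste} to $f=(1+\eps)\chi h^2$, we get for large $\lambda$
\[
\ell_-\ge\frac{\Lambda_1(\lambda)-C_A\lambda/\delta}{(1+2\eps)^{Hq}(1+\eps)^{2q}\lambda^q}.
\]
Take the upper limit as $\lambda\to\infty$, using $q>1$, and then let $\eps\to0$. This gives $\ell_-\ge\ell_+$.
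\end{proof}

\end{document}
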